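\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\title{Which functions can we recover by first return?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\pfof}[1]{\noindent{\bf Proof of #1.}\ }
\newcommand{\eop}{\hfill$\square$\bigskip}
\newcommand{\subpart}[1]{\medskip\noindent{\bf #1}\medskip}

\begin{document}

\maketitle

\noindent{\footnotesize {\bf Abstract.} The first return method of Darji and Evans computes a function from its values on one dense sequence, by following nearest neighbours. We characterize the Polish metric spaces in which it recovers every Baire class one function. No infinite-dimensional Banach space is among them. On Hilbert space, it recovers exactly the functions which are Baire class one for the weak topology. We also solve the problem of uniform recoverability for compact, and for $K_\sigma$, sets of functions: one sequence serves for the whole set if and only if the evaluation map is Baire class one.}

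\section{Introduction.}

This work takes up two problems that arise from D. Lecomte's paper [L], which itself builds on a theorem of U. B. Darji and M. J. Evans [DE]. The aim is to compute all the values of a function from its values on one dense sequence, by a rule which does not depend on the function.

Throughout, $(X,d)$ is a nonempty separable metric space and $Y$ is a separable metrizable space. Banach spaces are real. A function from a topological space into $Y$ is {\it Baire class one} when open sets have $F_\sigma$ preimages. A {\it trajectory} is a sequence $D=(x_m)_{m\in\omega}$ with dense range in $X$. Repetitions are allowed.

\begin{defi}\label{route}
The {\rm route} to $x\in X$ based on $D$ is the sequence $(s_n[x])$ defined as follows. Put $s_0[x]:=x_0$. If $s_n[x]=x$, put $s_{n+1}[x]:=x$. Otherwise $s_{n+1}[x]$ is the first term of $D$ which is strictly closer to $x$ than $s_n[x]$.

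A function $f:X\to Y$ is {\rm first return recoverable} if there is a trajectory $D$ such that $f(s_n[x])\to f(x)$ for every $x\in X$.
\end{defi}

Equivalently, the value of $f$ at the nearest neighbour of $x$ among $x_0,\dots,x_m$ tends to $f(x)$ for every $x$, ties being resolved in favour of the smallest index.

Darji and Evans proved that first return recoverable functions are Baire class one, and that the converse holds when $X$ is compact. Lecomte obtained the converse for countable unions of totally bounded sets and for certain ultrametric spaces, and found an ultrametric space in which it fails [L, Theorems 8 and 12]. J. Duncan and S. Solecki [DS] then characterized, by means of pseudo-convergent sequences, the Polish ultrametric spaces in which it holds. See [Ki] for a later account. The first problem is to decide the question in general metric spaces. To our knowledge it was open even for Hilbert space. The answer uses the following notion.

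\begin{defi}\label{shield}
Let $S\subseteq F\subseteq X$ and $p\in X$. We say that $F$ {\rm shields $S$ from $p$} if there is a finite set $Q\subseteq F$ such that
$$\forall x\in S\quad\exists q\in Q\quad d(x,q)\le d(x,p).$$
We say that $F$ {\rm shields} $S$ if it shields $S$ from every point of $X$. A {\rm portion} of $F$ is a nonempty relatively open subset of $F$.
\end{defi}

In Section 2 we solve the first problem for all Polish spaces.\bigskip

\noindent{\bf Theorem \ref{main}} {\it Let $X$ be Polish. Every Baire class one function on $X$ is first return recoverable if and only if every nonempty closed subset of $X$ shields one of its portions.}\bigskip

In Section 3 we ask which functions are recovered when this condition fails. We attach to $d$ a coarser topology, and we get a complete answer whenever $X$ is $K_\sigma$ for that topology. In the classical sequence spaces, the rule is defined by the norm but detects the weak topology.\bigskip

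\noindent{\bf Theorem \ref{hilbert}} {\it A function on a separable Hilbert space, or on $\ell_r$ with $1<r<\infty$, is first return recoverable if and only if it is Baire class one for the weak topology. The same holds on $\ell_1=c_0^*$ with the weak$^*$ topology.}\bigskip

For instance, in $\ell_2$ the characteristic function of the closed unit ball is first return recoverable, and that of the open unit ball is not. We also obtain characterizations of finite dimension and of reflexivity.\bigskip

\noindent{\bf Theorem \ref{banach}} {\it Let $E$ be a separable Banach space.

\noindent (a) Every Baire class one function on $E$ is first return recoverable if and only if $E$ is finite-dimensional.

\noindent (b) $E$ is reflexive if and only if it has an equivalent norm for which every function that is Baire class one for the weak topology is first return recoverable.}\bigskip

\noindent We do not describe the recoverable functions on an arbitrary Polish metric space. Proposition \ref{sum} shows that, in general, they are not the Baire class one functions of any topology.\bigskip

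In Section 4 we turn to the second problem, which G. Godefroy raised for compact sets (see the acknowledgements in [L]). Lecomte defined a topological variant of the route, called the {\it path}, which recovers every Baire class one function on every separable metrizable space. A set $A\subseteq Y^X$ is {\it uniformly recoverable} if one trajectory recovers all its members along paths. The problem is to tell when this happens. Give $A$ the topology of pointwise convergence, and let $\phi:X\times A\to Y$ be the evaluation map. Lecomte proved the following.
\begin{itemize}
\item If $A$ is uniformly recoverable and $Y$ is zero-dimensional, then $\phi$ is Baire class one [L, Proposition 15].
\item The converse fails for a set $A$ homeomorphic to $\omega^\omega$ [L, Corollary 16(b)].
\item It is sufficient that the members of $A$ be continuous for a finer separable metrizable topology made of $F_\sigma$ sets. This is not necessary, even for compact $A$ [L, Propositions 22 and 25].
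\end{itemize}
We close the gap. The next statement is the main case of Theorem \ref{uniform}.\bigskip

\noindent{\bf Theorem} {\it A $K_\sigma$ set $A\subseteq Y^X$ is uniformly recoverable if and only if its evaluation map is Baire class one.}\bigskip

Some of our tools come from earlier work. The lexicographic ordering in Lemma \ref{priority} is taken from the proof of [L, Theorem 4], which follows C. Freiling and R. W. Vallin [FV]. Lemma \ref{necessity} adapts the argument of [DE] and [L, Lemma 5 and Proposition 15]. The neighbourhoods in Lemma \ref{gauge} are related to the gauges of P. Y. Lee, W. K. Tang and D. Zhao [LTZ]. Comparing distances in order to detect weak limits goes back to Z. Opial [O], and underlies the polar convergence studied in [DST].

\section{A characterization of the spaces in which the method works.}

For a trajectory $D=(x_m)$, define the {\it cells}
$$C_m:=\{x\in X : d(x,x_m)<d(x,x_l)\mbox{ for every }l<m\}.$$
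They are open, and $C_0=X$. Definition \ref{route} and the density of $D$ give the following description.\medskip

\noindent $(*)$ {\it The sequence $(s_n[x])$ runs through the points $x_m$ with $x\in C_m$, in increasing order of $m$, and tends to $x$. If $x$ is not a term of $D$, there are infinitely many such $m$, and the corresponding points are distinct. If $x$ is a term of $D$, the last such $m$ is the least index of $x$, and $s_n[x]=x$ for large $n$.}\medskip

The sets shielded by $F$ are closed under subsets and finite unions. A closed set $F$ shields each of its totally bounded subsets $S$. Indeed, take $Q=\{p\}$ if $p\in F$, and take a finite $d(p,F)$-net of $S$ otherwise.

\begin{thm}\label{main}
Assume that the topology of $X$ is Polish. The following are equivalent.\smallskip

\noindent (a) Every Baire class one function from $X$ into a separable metrizable space is first return recoverable.

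\noindent (b) Every upper semicontinuous function $f:X\to[0,1]$ is first return recoverable.

\noindent (c) Every nonempty closed subset of $X$ shields one of its portions.

\noindent (d) Every closed subset of $X$ is a countable union of sets which it shields.
\end{thm}

The proof rests on two lemmas, which are used again in Section 3. The first builds trajectories and needs no completeness.

\begin{lem}\label{priority}
Let $\cal F$ be a family of closed subsets of $X$, stable under finite intersections. Assume that each $F\in\cal F$ is a countable union of sets which it shields. If the preimage under $f:X\to Y$ of each open set is a countable union of members of $\cal F$, then $f$ is first return recoverable.
\end{lem}

\pf Choose $F_0,F_1,\ldots\in\cal F$ so that the preimage of each member of a countable basis of $Y$ is a union of some of the $F_k$. For $y\in X$, put $\chi(y):=(\one_{F_k}(y))_{k\in\omega}$. It suffices to find a trajectory such that, for all $x$ and $k$,
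\begin{equation}\label{pattern}
\chi(s_n[x])|k=\chi(x)|k\quad\mbox{for large }n.
\end{equation}

Write each $F\in\cal F$ as the union of an increasing sequence $(S_i(F))_i$ of sets which it shields. For $y\in X$ and $k\in\omega$, put
$$F^{y,k}:=F_k\cap\bigcap\{F_l : l<k,\ y\in F_l\}\in{\cal F}.$$
If $k<i$ and $y\notin F_k$, choose a finite set $Q(y,k,i)\subseteq F^{y,k}$ witnessing that $F^{y,k}$ shields $S_i(F^{y,k})$ from $y$. For each $q\in Q(y,k,i)$, the word $\chi(q)|i$ is lexicographically greater than $\chi(y)|i$.

Let $(z_i)$ be dense in $X$. Let $D_i$ be the smallest set which contains $z_i$, and contains $Q(y,k,i)$ whenever $y\in D_i$, $k<i$ and $y\notin F_k$. Each step adds finitely many points and increases a word of $2^i$, so $D_i$ is finite. List $D_i$ so that the words $\chi(y)|i$ are nonincreasing. Let $D$ consist of these lists, written one after the other. It is a trajectory.

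Fix $x$. If $x$ is a term of $D$, then (\ref{pattern}) follows from $(*)$. Otherwise we argue by induction on $k$, the case $k=0$ being trivial. Assume (\ref{pattern}) for $k$.

If $x\notin F_k$, then $s_n[x]\notin F_k$ for large $n$, because $F_k$ is closed. So let $x\in F_k$, and put $F:=F^{x,k}$. For large $n$, the point $y:=s_n[x]$ is some $x_m$ with $x\in C_m$, where the position $m$ lies in the list of a set $D_i$ with $i>k$ and $x\in S_i(F)$. Moreover $\chi(y)|k=\chi(x)|k$, so $F^{y,k}=F$. If $y$ were not in $F_k$, some $q\in Q(y,k,i)$ would satisfy $d(x,q)\le d(x,y)$. This $q$ is listed before $y$, which contradicts $x\in C_m$. Hence $y\in F_k$, and (\ref{pattern}) holds for $k+1$.\eop

The second lemma produces a point at which the method fails.

\begin{lem}\label{category}
Let $X$ be Polish, $F\subseteq X$ be closed and nonempty, and $D$ be a trajectory. Assume that, for each portion $W$ of $F$, there is a term of $D$ from which $F$ does not shield $W$. Then there is $x\in F$ whose route has infinitely many terms outside $F$.
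\end{lem}

\pf For $N\in\omega$, let $G_N$ be the union of the cells $C_m$ with $m\ge N$ and $x_m\notin F$. This set is open. By Baire's theorem and $(*)$, it is enough to show that $G_N\cap F$ is dense in $F$.

Let $a\in F$, and let $r>0$ be so small that $d(a,x_m)\ge 2r$ whenever $m<N$ and $x_m\notin F$. There is $n$ such that $F$ does not shield $F\cap B(a,r)$ from $x_n$. Put
$$Q:=\{a\}\cup\big(F\cap\{x_0,\dots,x_n\}\big).$$
We get $x\in F\cap B(a,r)$ such that $d(x,x_n)<d(x,q)$ for every $q\in Q$.

Let $m$ be the least index at which $d(x,x_m)$ attains its minimum over $m\le n$. Then $x\in C_m$, and $x_m$ is strictly closer to $x$ than every point of $Q$. It follows that $x_m\notin F$, and that $d(x,x_m)<d(x,a)<r$. So $d(a,x_m)<2r$, which forces $m\ge N$. Thus $x\in G_N\cap F\cap B(a,r)$.\eop

\pfof{Theorem \ref{main}} (a) $\Rightarrow$ (b) Upper semicontinuous functions are Baire class one.\medskip

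\noindent (b) $\Rightarrow$ (c) Suppose that a nonempty closed set $F$ shields none of its portions. Using a countable basis of $F$, we find countably many distinct points $p_n$ such that, for each portion $W$, the set $F$ fails to shield $W$ from some $p_n$. We may take them outside $F$, since $F$ shields itself from each of its own points. Put
\begin{equation}\label{spikes}
f:=\one_F+\sum_n 2^{-n-1}\one_{\{p_n\}}.
\end{equation}
For $0<t\le1$, the set $\{f\ge t\}$ is the union of $F$ and a finite set. So $f$ is upper semicontinuous.

Assume that $D$ recovers $f$. Then each $p_n$ is a term of $D$. Indeed, otherwise the route to $p_n$ would consist of distinct points, eventually outside $F$, and $f$ would tend to $0\ne f(p_n)$ along it. By Lemma \ref{category}, there is $x\in F$ such that $f(s_n[x])\le 1/2$ for infinitely many $n$. This is absurd, since $f(x)=1$.\medskip

\noindent (c) $\Rightarrow$ (d) Let $F$ be closed. Call a subset of $F$ {\it small} if it is a countable union of sets shielded by $F$. Let $U$ be the union of the open sets $G$ such that $F\cap G$ is small. By the Lindel\"of property, $F\cap U$ is small.

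Suppose that $F':=F\setminus U$ is not empty. By (c), there is an open set $G$ such that $F'\cap G$ is nonempty and shielded by $F'$, hence by $F$. Then $F\cap G$ is small, so $G\subseteq U$, a contradiction. Therefore $F$ is small.\medskip

\noindent (d) $\Rightarrow$ (a) Apply Lemma \ref{priority} to the family of all closed sets.\eop

Say that a Polish metric space has the {\it Darji--Evans property} if it satisfies these conditions.

\begin{cor}\label{hered}
(a) The Darji--Evans property passes to nonempty closed subspaces.

\noindent (b) A Polish space has the Darji--Evans property for every compatible distance if and only if it is $K_\sigma$.
\end{cor}

\pf (a) Condition (c) of Theorem \ref{main} passes to closed subspaces.\medskip

\noindent (b) Compact sets shield themselves, so a $K_\sigma$ space satisfies condition (d). A Polish space which is not $K_\sigma$ contains a closed copy of $\omega^\omega$ [Ke, 7.10]. By [L, Proposition 11 and Theorem 12], this copy has a compatible distance for which the Darji--Evans property fails. By Hausdorff's theorem [H], a compatible distance on a closed subset of a metrizable space extends to a compatible distance on the whole space. It remains to apply (a).\eop

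\noindent{\bf Remark.} In an ultrametric space, $d(x,q)\le d(x,p)$ is equivalent to $d(p,q)\le d(p,x)$. So $F$ fails to shield a portion $W$ from $p$ exactly when $d(p,W)=d(p,F)$ and this distance is not attained on $F$. In that case $W$ contains a sequence whose distances to $p$ decrease strictly to $d(p,F)$. Such a sequence pseudo-converges to $p$. This is the situation treated in [DS], and we claim nothing new in the ultrametric case.

\section{The first return method and weak topologies.}

\subpart{(A) The bisector topology.}

The route to $x$ depends only on comparisons between distances to $x$. This suggests the following topology.

\begin{defi}\label{bisector}
The {\rm bisector topology} of $(X,d)$ is generated by the sets
$$H(p,q):=\{x\in X : d(x,p)<d(x,q)\}\qquad(p,q\in X).$$
\end{defi}

It is coarser than the topology of $d$. It is Hausdorff, because for $p\neq q$ the sets $H(p,q)$ and $H(q,p)$ are disjoint neighbourhoods of $p$ and $q$. So the two topologies agree when $X$ is compact, and the next result contains the theorem of Darji and Evans.

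\begin{thm}\label{weak}
Every first return recoverable function is Baire class one for the bisector topology. The converse holds if $X$ is $K_\sigma$ for the bisector topology.
\end{thm}

We state the lemma needed for the first assertion with a parameter, in view of Section 4. Its proof uses only property $(*)$.

\begin{lem}\label{necessity}
Let $D$ be a trajectory. Let $\tau$ be a topology on $X$ for which each cell $C_m$ is open and each singleton $\{x_m\}$ is a closed $G_\delta$ set. Let $A$ be a topological space, and let $\phi:X\times A\to Y$ be continuous in its second variable. If $\phi(s_n[x],a)\to\phi(x,a)$ for all $x$ and $a$, then $\phi$ is Baire class one on $(X,\tau)\times A$.
\end{lem}

\pf Let $V\subseteq Y$ be open. Write $V=\bigcup_l V_l$, with $V_l$ open and $\overline{V_l}\subseteq V$. The sets
$$K_{l,n}:=\{(x,a) : \forall m\ge n\ \ \big(x\notin C_m\mbox{ or }\phi(x_m,a)\in\overline{V_l}\big)\},$$
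$$M_{l,m}:=\{x_m\}\times\{a : \phi(x_m,a)\in\overline{V_l}\}$$
are closed. The set $L_{l,n}:=K_{l,n}\setminus(\{x_0,\dots,x_{n-1}\}\times A)$ is $F_\sigma$. We check that $\phi^{-1}(V)$ is the union of the sets $L_{l,n}$ and $M_{l,m}$.

Let $\phi(x,a)\in V_l$. If $x=x_m$, then $(x,a)\in M_{l,m}$. If $x$ is not a term of $D$, then $(x,a)\in L_{l,n}$ for large $n$, by the convergence hypothesis.

Conversely, $M_{l,m}\subseteq\phi^{-1}(V)$. Let $(x,a)\in L_{l,n}$. If $x$ is not a term of $D$, we get $\phi(x,a)\in\overline{V_l}$ by passing to the limit. If $x$ is a term of $D$, its least index $m$ satisfies $m\ge n$ and $x\in C_m$. So again $\phi(x,a)\in\overline{V_l}$.\eop

\pfof{Theorem \ref{weak}} For any trajectory, $C_m=\bigcap_{l<m}H(x_m,x_l)$ is open in the bisector topology. Singletons are closed. They are $G_\delta$, because $\{p\}$ is the intersection of the sets $H(p,x_m)$ with $x_m\ne p$. So Lemma \ref{necessity}, applied with a one-point space $A$, gives the first assertion.

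For the converse, let $\cal F$ be the family of sets which are compact in the bisector topology. They are closed for $d$, and $\cal F$ is stable under finite intersections. Each $K\in\cal F$ shields itself. Indeed, if $p\notin K$, then the sets $H(q,p)$ with $q\in K$ form an open cover of $K$, and a finite subcover gives the set $Q$. If $p\in K$, we take $Q=\{p\}$.

If $X$ is $K_\sigma$ for the bisector topology, each $F_\sigma$ set of this topology is a countable union of members of $\cal F$. So Lemma \ref{priority} applies.\eop

\subpart{(B) Hilbert space and the spaces $\ell_r$.}

\begin{thm}\label{hilbert}
A function on a separable Hilbert space, or on $\ell_r$ with $1<r<\infty$, is first return recoverable if and only if it is Baire class one for the weak topology. The same holds on $\ell_1=c_0^*$ with the weak$^*$ topology.
\end{thm}

\pf In a Hilbert space, the sets $H(p,q)$ with $p\ne q$ are exactly the open half-spaces. So the bisector topology is the weak topology, closed balls are compact for it, and Theorem \ref{weak} applies.

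Now let $1\le r<\infty$, and let $\sigma$ denote the weak topology of $\ell_r$ if $r>1$, and the weak$^*$ topology if $r=1$. A closed ball $B$ is compact for $\sigma$, and on $B$ this topology is that of coordinatewise convergence. For $p,q,x\in\ell_r$, the mean value theorem and H\"older's inequality give
$$\sum_{n\ge N}\big|\,|x_n-p_n|^r-|x_n-q_n|^r\big|\le r\,(\|x\|+\|p\|+\|q\|)^{r-1}\Big(\sum_{n\ge N}|p_n-q_n|^r\Big)^{1/r}.$$
Hence $x\mapsto\|x-p\|^r-\|x-q\|^r$ is continuous on $(B,\sigma)$, as a uniform limit of continuous functions. So $H(p,q)\cap B$ is open in $(B,\sigma)$.

Since the bisector topology is Hausdorff, it agrees with $\sigma$ on $B$. Thus $\ell_r$ is $K_\sigma$ for both topologies. In both, the $F_\sigma$ sets are the countable unions of bounded sets that are compact for $\sigma$. We conclude by Theorem \ref{weak}.\eop

\noindent{\bf Example.} Let $B$ and $U$ be the closed and open unit balls of $\ell_2$. The set $B$ is weakly closed, and its complement is a countable union of closed balls. So $\one_B$ is first return recoverable.

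The sets $U$ and $B\setminus U$ are both weakly dense in the weakly compact set $B$. By Baire's theorem they cannot both be weakly $F_\sigma$. So $\one_U$ is not first return recoverable.\bigskip

\subpart{(C) The case of arbitrary Banach spaces.}

\begin{thm}\label{banach}
Let $E$ be a separable Banach space.\smallskip

\noindent (a) $E$ has the Darji--Evans property if and only if it is finite-dimensional. If $E$ is infinite-dimensional, there is a closed set $F\subseteq E$ such that $\one_F$ is not first return recoverable.\smallskip

\noindent (b) $E$ is reflexive if and only if it has an equivalent norm for which every function that is Baire class one for the weak topology is first return recoverable. If $E$ is not reflexive, the set $F$ in (a) can be chosen weakly closed.
\end{thm}

We use two known results.
\begin{itemize}
\item (J. Elton and E. Odell [EO].) In every infinite-dimensional normed space there are $\delta>0$ and unit vectors $u_k$, $k\in\omega$, such that $\|u_j-u_k\|\ge1+\delta$ whenever $j\ne k$.
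\item (D. van Dulst [D].) Every separable Banach space has an equivalent norm satisfying Opial's condition: if $z_n\to z$ weakly and $p\ne z$, then $\liminf\|z_n-z\|<\liminf\|z_n-p\|$.
\end{itemize}

\begin{lem}\label{tree}
Let $0<\theta\le1$, and let $(y_k)$ be a sequence in the unit ball of a separable Banach space $E$, with $\|y_j-y_k\|\ge1+\theta$ for $j\ne k$. Let $0<\lambda\le\theta/5$. Then
$$F:=\Big\{\sum_{n}\lambda^n y_{\alpha(n)} : \alpha\in\omega^\omega\Big\}$$
is closed, and $\one_F$ is not first return recoverable.
\end{lem}

\pf Put $\Phi(\alpha):=\sum_n\lambda^ny_{\alpha(n)}$. We have $\lambda/(1-\lambda)\le\theta/4$. So, if $\alpha$ and $\beta$ first differ at $n$, then
\begin{equation}\label{bilip}
\lambda^n(1+\theta/2)\le\|\Phi(\alpha)-\Phi(\beta)\|\le3\lambda^n.
\end{equation}
Thus $\Phi$ is a homeomorphism onto $F$, and $F$ is complete, hence closed.

Let $D$ be a trajectory, and let $W$ be a portion of $F$. Choose $n$ and $s\in\omega^n$ such that $\Phi(\alpha)\in W$ for every $\alpha$ extending $s$. Choose a term $p$ of $D$ with
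$$\Big\|p-\sum_{i<n}\lambda^iy_{s(i)}\Big\|<\lambda^n\theta/4.$$
Then $\|\Phi(\alpha)-p\|<\lambda^n(1+\theta/2)$ for every $\alpha$ extending $s$.

Given $\beta_1,\dots,\beta_l\in\omega^\omega$, take $\alpha$ extending $s$ with $\alpha(n)\notin\{\beta_1(n),\dots,\beta_l(n)\}$. By (\ref{bilip}), the point $\Phi(\alpha)\in W$ is strictly closer to $p$ than to each $\Phi(\beta_i)$. So $F$ does not shield $W$ from $p$. By Lemma \ref{category}, $D$ does not recover $\one_F$.\eop

\pfof{Theorem \ref{banach}} (a) A finite-dimensional space is $K_\sigma$, so Corollary \ref{hered} applies. Otherwise, apply Lemma \ref{tree} to a sequence given by the theorem of Elton and Odell.\medskip

\noindent (b) Assume first that $E$ is reflexive, and give it a norm satisfying Opial's condition. Each weakly $F_\sigma$ set is a countable union of weakly compact sets. By Lemma \ref{priority}, it is enough to see that each weakly compact set $K$ shields itself.

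Suppose that $K$ does not shield itself from some $p$. Then $p\notin K$. Let $(q_i)$ be norm dense in $K$, and choose $z_n\in K$ with $\|z_n-p\|<\|z_n-q_i\|$ for all $i\le n$. Passing to a subsequence, we may assume that $z_n\to z\in K$ weakly. For every $i$, we have $\liminf\|z_n-p\|\le\liminf\|z_n-q_i\|$. By density, $\liminf\|z_n-p\|\le\liminf\|z_n-z\|$. This contradicts Opial's condition.\medskip

Assume now that $E$ is not reflexive, and fix any equivalent norm on it. If $F$ is weakly closed, then $\one_F$ is Baire class one for the weak topology, because $E\setminus F$ is a countable union of closed balls. So it suffices to arrange that the set $F$ of Lemma \ref{tree} is weakly closed.

Choose $\xi$ in the unit ball of $E^{**}$ and $c>0$ with ${\rm dist}(\xi,E)>c$. Let $(e_i)$ be dense in $E$. The norm of $\xi$ on the annihilator of $\{e_0,\dots,e_j\}$ equals the distance from $\xi$ to the span of these vectors. So there is $\psi_j$ in the unit ball of $E^*$ which vanishes at $e_0,\dots,e_j$ and satisfies $\xi(\psi_j)>c$. In particular $\psi_j\to0$ pointwise on $E$. By Goldstine's theorem, there are vectors $v_k$ in the unit ball of $E$ with $\psi_j(v_k)>c$ for $j\le k$.

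Let $(u_k)$ and $\delta$ be given by the theorem of Elton and Odell. Passing to subsequences, first in $k$ and then in $j$, we may assume that the iterated limits
$$a:=\lim_j\lim_k\psi_j(u_k),\qquad b:=\lim_j\lim_k\psi_j(v_k)\ge c$$
exist. Choose $0<\eta<\delta/3$ with $a+\eta b\ne0$, and put
$$y_k:=\frac{u_k+\eta v_k}{1+\eta},\qquad\gamma:=\frac{|a+\eta b|}{1+\eta}>0.$$
The mutual distances of the $y_k$ are at least $(1+\delta-2\eta)/(1+\eta)>1$. So they satisfy the hypothesis of Lemma \ref{tree} for some $\theta$. Take $0<\lambda\le\theta/5$ with $\lambda/(1-\lambda)<\gamma$, and let $F$ be the corresponding set.

The formula $N(\zeta):=\limsup_j|\zeta(\psi_j)|$ defines a seminorm on $E^{**}$. It is dominated by the norm, vanishes on $E$, and takes the value $\gamma$ at each weak$^*$ cluster point of $(y_k)$. Let $L$ be the weak$^*$ closure of $\{y_k : k\in\omega\}$ in $E^{**}$. The set
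$$M:=\Big\{\sum_n\lambda^n\zeta_n : (\zeta_n)\in L^\omega\Big\}$$
is weak$^*$ compact, as a continuous image of $L^\omega$, and it contains $F$.

Consider a point $\zeta=\sum_n\lambda^n\zeta_n$ of $M$ such that some $\zeta_n$ is not one of the $y_k$, and take the least such $n$. Then $\zeta_n$ is a cluster point of $(y_k)$, and
$$N(\zeta)\ge\lambda^n\Big(\gamma-\frac{\lambda}{1-\lambda}\Big)>0.$$
So $\zeta\notin E$. Therefore $M\cap E=F$, and $F$ is weakly closed.\eop

\subpart{(D) A limit to such descriptions.}

For any topology, the real functions of Baire class one form a vector space. So the next result shows that Theorem \ref{weak} has no analogue for all Polish metric spaces, whichever topology is put in place of the bisector topology.

\begin{prop}\label{sum}
There is a complete separable metric space on which the sum of two first return recoverable real functions need not be first return recoverable.
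\end{prop}

\pf Put $t_k:=1+1/(k+1)$ and $Z:=\omega^{<\omega}\cup\omega^\omega$. We embed $Z$ into $c_0(\omega^{<\omega})$ by
$$u\mapsto\sum_{n<|u|}4^{-n}t_{u(n)}e_{u|(n+1)},$$
where the $e_s$ are the unit vectors, and we let $\rho$ be the induced distance. If $u\ne v$ and their longest common initial segment has length $n$, then
$$\rho(u,v)=4^{-n}\max\{t_{w(n)} : w\in\{u,v\},\ |w|>n\}\in(4^{-n},2\cdot4^{-n}].$$
So the finite sequences are isolated and dense in $Z$. A Cauchy sequence is either eventually constant or converges to a point of $\omega^\omega$. Let $X:=Z\times[0,1]$, with the sum of the two distances, and consider the closed set $F:=\omega^\omega\times\{0\}$.

For each $p=(u,r)$ with $r>0$, there is $q\in F$ such that $d(x,q)\le d(x,p)$ for all $x\in F$. If $u\in\omega^\omega$, take $q:=(u,0)$. If $u\in\omega^n$, take $q:=(\beta,0)$, where $\beta$ extends $u$ and $4^{-n}t_{\beta(n)}\le4^{-n}+r$. Indeed, $\rho(\alpha,\beta)=\rho(\alpha,u)$ if $\alpha\in\omega^\omega$ does not extend $u$, and
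$$\rho(\alpha,\beta)\le4^{-n}\max(t_{\alpha(n)},t_{\beta(n)})\le\rho(\alpha,u)+r$$
if it does. Now take a dense sequence of such points $p$, and insert before each of them the corresponding $q$. For this trajectory, the route to a point of $F$ stays in $F$. As $F$ is closed, $\one_F$ is first return recoverable.

Enumerate $\omega^{<\omega}\times\{0\}$ without repetition as $(p_n)$, and put $h:=\sum_n2^{-n-1}\one_{\{p_n\}}$. By $(*)$, every trajectory which contains all the $p_n$ recovers $h$.

Finally, let $s\in\omega^n$ and $\beta_1,\dots,\beta_l\in\omega^\omega$. If $\alpha$ extends $s$ and $\alpha(n)>\beta_i(n)$ for all $i$, then $\rho(\alpha,s)<\rho(\alpha,\beta_i)$ for all $i$. So $F$ does not shield the portion determined by $s$ from the point $(s,0)$. Thus $\one_F+h$ is a function of the form (\ref{spikes}). The proof of Theorem \ref{main} shows that it is not first return recoverable.\eop

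\section{A characterization of uniform recoverability.}

\subpart{(A) Paths and prescribed neighbourhoods.}

We recall the algorithm of [L]. A basis $(W_k)_{k\in\omega}$ of $X$ is {\it good} if, for every $x$ and every neighbourhood $U$ of $x$, only finitely many $k$ satisfy $x\in W_k\not\subseteq U$. Such a basis always exists [L, Proposition 3]. We fix one.

\begin{defi}\label{path}
The {\rm path} to $x$ based on a trajectory $D$ starts with $s_0[x]:=x_0$. If $s_n[x]=x$, then $s_{n+1}[x]:=x$. Otherwise $s_{n+1}[x]$ is the first term of $D$ which lies, together with $x$, in some $W_k$ disjoint from $\{s_0[x],\dots,s_n[x]\}$.
\end{defi}

For paths, the cells are defined as follows. We put $C_0:=X$. For $m>0$, $C_m$ is the union of those $W_k$ for which $m$ is the least index with $x_m\in W_k$. These cells are open, and $(*)$ holds. This is in the proof of [L, Theorem 4], and we recall the reason.

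Let $m_n$ be the least index of $s_n[x]$. As long as $s_n[x]\ne x$, minimality gives $m_{n+1}>m_n$ and $x\in C_{m_{n+1}}$. Conversely, let $x\in W_k$, and assume that the least index $m$ with $x_m\in W_k$ is positive. As long as $m_n<m$, the set $W_k$ misses $s_0[x],\dots,s_n[x]$, so $s_n[x]\neq x$ and $m_{n+1}\le m$. Hence $m$ is one of the $m_n$. In particular, the path reaches $x$ if $x$ is a term of $D$. Finally, distinct terms of the path other than $x_0$ are the first terms of $D$ in distinct sets $W_k$ containing $x$. As the basis is good, the path tends to $x$.\medskip

The next lemma mentions no function. It says that $x$ can be made to lie eventually in arbitrarily prescribed neighbourhoods of the points of its path. No regularity of these neighbourhoods is required.

\begin{lem}\label{gauge}
For $j\in\omega$ and $y\in X$, let $O_j(y)$ be an open neighbourhood of $y$. Then there is a trajectory whose paths satisfy, for all $x\in X$ and $j\in\omega$,
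$$x\in O_j(s_n[x])\quad\mbox{for large }n.$$
If $X$ is a countable union of totally bounded sets, there is also a trajectory whose routes have this property.
\end{lem}

\pf After shifting the index and taking finite intersections, we may assume that $O_0(y)=X$ and $O_{j+1}(y)\subseteq O_j(y)$.

Both constructions follow one plan. For each $i$, we define a nonempty finite set $Z_i$, a {\it level} $\ell_i(y)\in\{0,\dots,i\}$ for each $y\in X$, and a finite set $Q_i(y)$ of points of level greater than $\ell_i(y)$. For each $y$, the level $\ell_i(y)$ will tend to infinity with $i$. We let $D_i$ be the smallest set which contains $Z_i$, and contains $Q_i(y)$ whenever $y\in D_i$. It is finite, since each step raises the level. We list $D_i$ by nonincreasing level, and $D$ consists of these lists, written one after the other.

The conclusion is clear from $(*)$ if $x$ is a term of $D$. For the other points, it is enough to prove the following for large $i$.\medskip

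\noindent $(**)$ {\it If $x\in C_m$ and the position $m$ lies in the list of $D_i$, then $x\in O_{\ell_i(x)}(x_m)$.}\medskip

\noindent $\bullet$ {\it Paths.} Let $Z_i$ consist of one point, taken in $W_i$ if $W_i\ne\emptyset$. Then $D$ is a trajectory. Let $\ell_i(y)$ be the largest $j\le i$ such that
$$\forall k\ge i\quad\big(y\in W_k\ \Rightarrow\ W_k\subseteq O_j(y)\big).$$
Since the basis is good, $\ell_i(y)\to\infty$, and the set
$$I_i(y):=\{k\ge i : y\in W_k\not\subseteq O_i(y)\}$$
is finite. For each $k\in I_i(y)$ such that $W_k$ contains a point of level greater than $\ell_i(y)$, choose one such point. These points form $Q_i(y)$.

Let $i\ge1$, let $x$ and $m$ be as in $(**)$, and put $y:=x_m$. There is $k$ such that $x,y\in W_k$ and no earlier term of $D$ is in $W_k$. As $D_k$ meets $W_k$, we have $k\ge i$.

If $k\notin I_i(y)$, then $x\in O_i(y)\subseteq O_{\ell_i(x)}(y)$. Suppose that $k\in I_i(y)$. The points of $Q_i(y)$ are listed before $y$, so $W_k$ contains no point of level greater than $\ell_i(y)$. Hence $\ell_i(x)\le\ell_i(y)$, and
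$$x\in W_k\subseteq O_{\ell_i(y)}(y)\subseteq O_{\ell_i(x)}(y).$$

\noindent $\bullet$ {\it Routes.} Write $X$ as the union of an increasing sequence $(X_i)$ of totally bounded sets. Choose $Z_i$ so that each point of $X_{i+1}$ is at distance less than $2^{-i-1}$ from a point of $Z_i$. Then $D$ is a trajectory. Let $\ell_i(y)$ be the largest $j\le i$ with $B(y,2^{-i})\subseteq O_j(y)$. Again $\ell_i(y)\to\infty$.

Given $i$ and $y$, choose $r>0$ with $B(y,r)\subseteq O_i(y)$, and put
$$T:=\{z\in X_i : \ell_i(z)>\ell_i(y)\}.$$
Let $Q_i(y)$ be a finite subset of $T$ such that each point of $T$ is at distance less than $r$ from a point of $Q_i(y)$.

Let $i\ge1$ be such that $x\in X_i$, let $m$ be as in $(**)$, and put $y:=x_m$. The points of $Z_{i-1}$ are listed before $y$, so $d(x,y)<2^{-i}$. If $\ell_i(x)\le\ell_i(y)$, this gives $x\in O_{\ell_i(x)}(y)$. Otherwise $x\in T$. The points of $Q_i(y)$ are listed before $y$, so $d(x,y)<r$, and $x\in O_i(y)\subseteq O_{\ell_i(x)}(y)$.\eop

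\subpart{(B) Compact and $K_\sigma$ sets of functions.}

\begin{thm}\label{uniform}
Let $A$ be a $K_\sigma$ topological space, and let $\phi:X\times A\to Y$ be continuous in its second variable. The following are equivalent.\smallskip

\noindent (a) $\phi$ is Baire class one.

\noindent (b) There is a trajectory whose paths satisfy $\phi(s_n[x],a)\to\phi(x,a)$ for all $x\in X$ and $a\in A$.\smallskip

\noindent If $X$ is a countable union of totally bounded sets, they are also equivalent to\smallskip

\noindent (c) There is a trajectory whose routes satisfy $\phi(s_n[x],a)\to\phi(x,a)$ for all $x\in X$ and $a\in A$.
\end{thm}

\pf By Lemma \ref{necessity}, applied to the topology of $d$, each of (b) and (c) implies (a).

Assume (a). Write $A$ as the union of an increasing sequence $(A_j)$ of compact sets. Decompose the preimage of each member of a countable basis of $Y$ into countably many closed sets. This gives closed sets $K_i\subseteq X\times A$ and open sets $V_i\subseteq Y$ with two properties:
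\begin{itemize}
\item $\phi[K_i]\subseteq V_i$ for each $i$;
\item if $V$ is a neighbourhood of $\phi(x,a)$, there is $i$ with $(x,a)\in K_i$ and $V_i\subseteq V$.
\end{itemize}
For $y\in X$ and $i\le j$, the set
$$B_{i,j}(y):=\{a\in A_j : \phi(y,a)\notin V_i\}$$
is compact, and $\{y\}\times B_{i,j}(y)$ is disjoint from the closed set $K_i$. By compactness, $y$ has an open neighbourhood $O_j(y)$ such that
$$\big(O_j(y)\times B_{i,j}(y)\big)\cap K_i=\emptyset\quad\mbox{for all }i\le j.$$
Let $D$ be given by Lemma \ref{gauge}, for paths or for routes as the case may be.

Fix $(x,a)$ and a neighbourhood $V$ of $\phi(x,a)$. Choose $i$ with $(x,a)\in K_i$ and $V_i\subseteq V$, and then $j\ge i$ with $a\in A_j$. For large $n$, we have $x\in O_j(s_n[x])$, and therefore $a\notin B_{i,j}(s_n[x])$. This means that $\phi(s_n[x],a)\in V_i\subseteq V$.\eop

Taking for $\phi$ the evaluation map of a $K_\sigma$ set $A\subseteq Y^X$, we get the theorem stated in the introduction. In particular, uniform recoverability of such a set does not depend on the good basis. When $X$ is compact, it does not depend on whether paths or routes are used. By [L, Corollary 16(b)], ``$K_\sigma$'' cannot be replaced by ``Polish''.

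\subpart{(C) Maps into Banach spaces.}

In Section 3, the weak topology appeared on the domain. Theorem \ref{uniform} lets us put it on the range, although it is not metrizable.

\begin{cor}\label{range}
Let $g$ be a map from $X$ into a Banach space $E$. The following are equivalent.\smallskip

\noindent (a) There are norm continuous maps $g_j:X\to E$ such that $g_j(x)\to g(x)$ weakly for every $x$.

\noindent (b) There is a trajectory whose paths satisfy $g(s_n[x])\to g(x)$ weakly for every $x$.\smallskip

\noindent If $X$ is a countable union of totally bounded sets, paths may be replaced by routes.
\end{cor}

\pf (a) $\Rightarrow$ (b) Let $A$ be the unit ball of $E^*$ with its weak$^*$ topology, and put $\phi(x,a):=a(g(x))$. This function is the pointwise limit of the continuous functions $(x,a)\mapsto a(g_j(x))$, so it is Baire class one. Apply Theorem \ref{uniform}.\medskip

\noindent (b) $\Rightarrow$ (a) By $(*)$, for each $j$ the open sets $C_m\cap B(x_m,2^{-j})$, $m\in\omega$, cover $X$. Let $(h_{j,m})_m$ be a locally finite partition of unity subordinate to this cover. The map
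$$g_j:=\sum_mh_{j,m}\,g(x_m)$$
is norm continuous.

Fix $x$ and $N$. For large $j$, each index $m$ with $h_{j,m}(x)\ne0$ satisfies $x\in C_m$, and either $m\ge N$ or $x_m=x$. By $(*)$ and (b), every convex weak neighbourhood of $g(x)$ contains all the corresponding values $g(x_m)$, provided that $N$ is large enough. It then contains $g_j(x)$ for large $j$.\eop

\section{References.}

\noindent [D]\ \ D. van Dulst, {\it Equivalent norms and the fixed point property for nonexpansive mappings,} J. London Math. Soc. (2) 25 (1982), 139--144

\noindent [DE]\ \ U. B. Darji and M. J. Evans, {\it Recovering Baire 1 functions,} Mathematika 42 (1995), 43--48

\noindent [DS]\ \ J. Duncan and S. Solecki, {\it Recovering Baire one functions on ultrametric spaces,} J. Math. Anal. Appl. 353 (2009), 738--745

\noindent [DST]\ \ G. Devillanova, S. Solimini and C. Tintarev, {\it On weak convergence in metric spaces,} Contemp. Math. 659 (2016), 43--63

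\noindent [EO]\ \ J. Elton and E. Odell, {\it The unit ball of every infinite-dimensional normed linear space contains a $(1+\varepsilon)$-separated sequence,} Colloq. Math. 44 (1981), 105--109

\noindent [FV]\ \ C. Freiling and R. W. Vallin, {\it Simultaneous recovery of Baire one functions,} Real Anal. Exchange 22 (1996/97), 346--349

\noindent [H]\ \ F. Hausdorff, {\it Erweiterung einer Hom\"oomorphie,} Fund. Math. 16 (1930), 353--360

\noindent [Ke]\ \ A. S. Kechris, {\it Classical Descriptive Set Theory,} Springer-Verlag, 1995

\noindent [Ki]\ \ V. Kiss, {\it A game characterizing Baire class 1 functions,} arXiv:1704.08096

\noindent [L]\ \ D. Lecomte, {\it How can we recover Baire class one functions?,} Mathematika 50 (2003), 171--198

\noindent [LTZ]\ \ P. Y. Lee, W. K. Tang and D. Zhao, {\it An equivalent definition of functions of the first Baire class,} Proc. Amer. Math. Soc. 129 (2001), 2273--2275

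\noindent [O]\ \ Z. Opial, {\it Weak convergence of the sequence of successive approximations for nonexpansive mappings,} Bull. Amer. Math. Soc. 73 (1967), 591--597

\end{document}
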